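# A Local Action for the Self-Dual Field and the Phase of its Partition Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holographic action of Belov and Moore depends on a real Lagrangian subspace of the middle-degree forms. We replace it by a complex one, defined by a reference metric. The resulting action is local, and its kinetic term has positive real part, on every closed oriented $(4\ell+2)$-manifold. We prove that its zeta-regularized path integral equals, up to a local counterterm, the partition function of one self-dual field times a factor depending only on the reference data. This determines the metric-dependent normalization, including its phase. We then prove that a diffeomorphism multiplies this partition function by an exponentiated eta invariant and a Gauss sum. This settles the choice of fourth root left open in the anomaly formulas of Witten and Monnier.

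## 1 Introduction

The partition function of a self-dual field is the product of a theta function and a factor $\mathcal N_g$ depending on the metric. Building on [2, 3], Belov and Moore [1] determined the theta function and $|\mathcal N_g|$, and extracted an action from the answer. On the evidence of the two-torus they conjectured that integrating this action over exact forms supplies $\mathcal N_g$ itself.

The phase of $\mathcal N_g$ carries the gravitational anomaly, and it is not determined globally by factorizing the non-chiral theory [4] or by geometric quantization [5]. Monnier [6] found a path integral for a *pair* of self-dual fields, using a nonlocal polarization. He obtained from it a formula for the fourth power of the global anomaly and proposed a fourth root [7], extending a proposal of Witten [9]. His review [8] records three unresolved points: a path integral for one field on an arbitrary manifold, the choice of fourth root, and an identity between theta multipliers and Arf invariants.

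Later work took two other routes. Hsieh, Tachikawa and Yonekura [10] derived an anomaly formula of the proposed form as the partition function of a bulk theory, for spin manifolds and $\ell\le2$. The actions of Sen and Hull [11] have been quantized on flat tori [12] and on Riemann surfaces [13]. To our knowledge, neither route has produced the partition function on a general curved manifold with $\ell>0$.

In this paper we address the three points of [8] for all $\ell$, with no spin structure and no use of a bounding manifold.

### 1.1 Main result

Let $X$ be a closed, connected, oriented manifold of dimension $4\ell+2$, and put $m=2\ell+1$. Let $V$ be the space of complex $m$-forms, with $\omega(u,v)=\int_Xu\wedge v$. A Riemannian metric splits it as $V_g^+\oplus V_g^-$, where $*_g=\mp i$ on $V_g^\pm$.

Write $H=H^m(X;\mathbb R)$, $\dim H=2r$, and let $\Gamma\subset H$ be the integral lattice. We fix a quadratic refinement of the intersection form (QRIF),
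$$\Omega:\Gamma\to\{\pm1\},\qquad \Omega(\lambda+\lambda')=\Omega(\lambda)\Omega(\lambda')(-1)^{\omega(\lambda,\lambda')}.$$

**Action.** Let $h$ be a reference metric. Let $R$ be the field strength of a $2\ell$-form gauge field, and let $a,b$ be external $m$-forms. The action is
$$S=\frac\pi2\int_X(R+a-b)\wedge\star(R+a-b)-i\pi\int_X\big[R\wedge(a+b)+a\wedge b\big],\tag{1.1}$$
$$\star=\big[-2+i(*_g-*_h)\big](*_g+*_h)^{-1}.\tag{1.2}$$
It describes one chiral field coupled to $(g,a)$ and a spectator of opposite chirality coupled to $(h,b)$.

**Partition function.** Theorem 4.1 shows that the path integral of $\Omega(R)e^{-S}$ is
$$Z(g,a;h,b)=e^{\Lambda}\,\mathcal Z(g,a)\,\overline{\mathcal Z(h,b)},\qquad \mathcal Z(g,a)=\mathcal N_g\,\vartheta_g(a),\tag{1.3}$$
where $\Lambda$ is a local functional of the metrics. The modulus of $\mathcal N_g$ is the one predicted in [1], and its phase is given in (4.3). Thus the expectation of Belov and Moore about the integral over exact forms holds for the polarization used here.

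**Diffeomorphisms.** Let $\phi$ preserve the orientation and $\Omega$. Theorem 5.1 shows that
$$\mathcal Z(\phi^*g,\phi^*a)=e^{i\pi\eta_0/4}\,\mathcal G\;\mathcal Z(g,a).\tag{1.4}$$
Here $\eta_0$ is the adiabatic eta invariant of the mapping torus and $\mathcal G$ is an explicit Gauss sum. The identity left unproved in [8] is Corollary B.1.

**Scope.** Gaussian integrals are defined by zeta functions. We do not evaluate the integral for a real polarization, and the spectator is decoupled rather than removed. Taking $\Omega$ to be a function on $\Gamma$ means that the torsion background charge $\mu$ of [1] vanishes. Such QRIFs exist on every $X$. The analytic results we quote are standard properties of regularized traces and eta invariants, and the adiabatic limit theorem (5.4).

## 2 Action and equations of motion

### 2.1 Real polarizations

Let $L\subset V$ be a Lagrangian complement of $V_g^-$. Define $\star$ to be $i$ on $V_g^-$ and $-i$ on $L$. Both eigenspaces are isotropic, so $Q(u,v)=\omega(u,\star v)$ is symmetric. We abbreviate $Q(u,u)$ to $Q(u)$.

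Suppose $L$ is the complexification of a real subspace $V_2$, and write $R=R_2+R_2^\perp$. The component of $R$ in $V_g^-$ is $R_2^\perp-i*R_2^\perp$, and
$$\frac\pi2Q(R)=\pi\int_X\big(R_2^\perp\wedge*R_2^\perp+iR_2\wedge R_2^\perp\big).$$
This is the action in the functional integral of [1, Theorem 6.1]. It is local when $V_2$ is the space of sections of a subbundle. There is an obstruction to such a choice.

**Lemma 2.1.** *The bundle $\Lambda^mT^*X$ has a real Lagrangian subbundle if and only if $\chi(X)=0$.*

*Proof.* The complexification of such a subbundle projects isomorphically onto both eigenbundles of $*_g$, so their Chern characters agree. In terms of the Chern roots of $TX$, the difference of these characters is $\pm\prod_{j=1}^m(e^{x_j}-e^{-x_j})$ [16, §6]. Its integral is $\pm2^m\chi(X)$. Conversely, a nowhere vanishing one-form $\xi$ gives the Lagrangian subbundle $\xi\wedge\Lambda^{m-1}T^*X$. ∎

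### 2.2 Classical action

From now on we take $L=V_h^+$, which exists on every $X$. Let $p$ be the pointwise projection onto $V_g^-$ along $V_h^+$, so that $\star=i(2p-1)$. Put $F=R+a-b$.

**Theorem 2.1.** *The subspaces $V_g^-$ and $V_h^+$ are complementary, and $\star$ is given by (1.2). The action (1.1) has the following properties.*

*a. The real part of $u\wedge\star u$ is positive for every nonzero real $u\in\Lambda^mT_x^*X$.*

*b. The Bianchi identity and the equation of motion are together equivalent to*
$$d(pF)=da,\qquad d\big((1-p)F\big)=-db.\tag{2.1}$$

*c. For $v\in V_g^-$ and any $\rho\in V$,*
$$\begin{aligned}S(R;a+v,b)&=S(R;a,b)-i\pi\omega(v,a),\\ S(R-\rho;a+\rho,b)&=S(R;a,b)-i\pi\omega(R+a,\rho),\\ \overline{S_{g,h}(R;a,b)}&=S_{h,g}(-\bar R;\bar b,\bar a).\end{aligned}\tag{2.2}$$

*Proof.* The map $*_g+*_h$ is invertible because $w\wedge(*_g+*_h)w>0$ for real $w\ne0$. In the decomposition
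$$(*_g+*_h)w=(*_g+i)w+(*_h-i)w$$
the first term lies in $V_g^-$ and the second in $V_h^+$. Counting ranks shows that the two subspaces are complementary. Applying $\star$ gives (1.2).

For real $u=(*_g+*_h)w$ we get $\operatorname{Re}(u\wedge\star u)=2w\wedge(*_g+*_h)w$, which proves (a).

Varying $R$ by an exact form gives $d\star F=i\,d(a+b)$, while $dR=0$ reads $dF=d(a-b)$. Since $pF=\frac12(F-i\star F)$, this proves (b).

Part (c) follows by substitution, using $Q(F,v)=i\omega(F,v)$, $Q(v)=0$ and $\overline{\star_{g,h}}=\star_{h,g}$. ∎

### 2.3 Comparison with the Sen–Hull action

The idea of a second field that couples only to a reference metric is due to Sen and Hull [11]. Their extra field has the same chirality as the physical one and a kinetic term of the wrong sign. Ours has the opposite chirality, and the action has property (a).

For $\ell=0$ the kinetic term is that of a scalar in a complex metric built from two complex structures. This is the effective action of Hull and Lambert [13], and its determinant was studied in [14]. The use of two external fields follows [15]. For $\ell>0$ we work directly with the projection $p$, since Teichmüller theory is not available.

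## 3 Construction of the partition function

### 3.1 Path integral

Let $k$ be a metric used to define the measure, and let $d^\dagger$ be the corresponding adjoint of $d$. On $j$-forms set
$$P_j=d^\dagger d\quad(j<2\ell),\qquad P_{2\ell}=P=d^\dagger*_k^{-1}\star\, d,\qquad\Delta_j=P_j+dd^\dagger .$$
The bilinear form of $P$ is $Q(dc,dc')$.

By Theorem 2.1(a), $\Delta_{2\ell}$ is strongly elliptic, with numerical range in a sector $|\arg z|\le\theta<\pi/2$. It preserves the Hodge decomposition of $k$, vanishes on harmonic forms, and is invertible on their complement. Hence its zeta function, with the cut on the negative axis, is regular at zero [24]. Since $\zeta_{\Delta_j}=\zeta_{P_j}+\zeta_{P_{j-1}}$, each $\log\det'P_j=-\zeta_{P_j}'(0)$ is defined.

With the measure of [1, Appendix C], the fluctuations and ghosts contribute
$$\mathcal D(g,h;k)=\prod_{j=0}^{2\ell}\left[\frac{v_j^2}{\det'P_j}\right]^{(-1)^j/2}.\tag{3.1}$$
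Here $v_j$ is the $k$-volume of the torus of harmonic $j$-forms. We drop metric-independent factors such as the orders of torsion groups. The powers in (3.1) are unambiguous because the logarithms are specified.

We write $P_j^{-1}$ for the inverse on coexact forms, extended by zero. The operator $G=dP^{-1}d^\dagger*_k^{-1}$ on $V$ has the following characterization:
$$Gv\ \text{ is the unique exact form for which }\ \star Gv-v\ \text{ is closed.}\tag{3.2}$$
Consequently each class $\lambda\in\Gamma$ contains exactly one complex critical point $R_\lambda$ of $S$. The path integral is, by definition,
$$Z(g,a;h,b)=\mathcal D\big(g,h;\tfrac12(g+h)\big)\,\Theta(a,b),\qquad\Theta(a,b)=\sum_{\lambda\in\Gamma}\Omega(\lambda)e^{-S(R_\lambda;a,b)}.\tag{3.3}$$

Closed forms in $V_g^\pm$ are harmonic. Let $H_g^\pm\subset H_{\mathbb C}$ be the spaces of their classes. If $a$ and $b$ are closed, (2.1) shows that $S(R_\lambda)$ is (1.1) evaluated in cohomology, with $\star=i$ on $H_g^-$ and $\star=-i$ on $H_h^+$. The proof of Theorem 2.1(a) applies on $H$ as well. For general $a,b$, the value $S(R_\lambda)$ is therefore a quadratic polynomial in $(\lambda,a,b)$ whose quadratic part in $\lambda$ has positive definite real part. So $\Theta$ converges and is entire in $a$ and $b$.

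### 3.2 Sum over fluxes

Choose a symplectic basis of $\Gamma$, with coordinates $(x,y)$ in which $\omega=x\cdot y'-y\cdot x'$. Then $H_g^-=\{y=-\tau x\}$, where $\tau=\tau_g$ is symmetric and $\operatorname{Im}\tau>0$. Choose $\varepsilon_1,\varepsilon_2\in\{0,\frac12\}^r$ such that $\Omega(0,y)=e^{2\pi i\varepsilon_1\cdot y}$ and $\Omega(x,0)=e^{2\pi i\varepsilon_2\cdot x}$. Put
$$\vartheta_\tau(x,y)=\sum_{n\in\mathbb Z^r+\varepsilon_1}\exp\big[i\pi(n+x)\cdot\tau(n+x)+2\pi i\,n\cdot(y+\varepsilon_2)+i\pi\,x\cdot y\big].$$
This is the level one theta function. Up to a constant it is the only entire function on $H_{\mathbb C}$ satisfying
$$\psi(a+v)=e^{i\pi\omega(v,a)}\psi(a),\qquad\psi(a+\rho)=\Omega(\rho)e^{i\pi\omega(a,\rho)}\psi(a)\tag{3.4}$$
for $v\in H_g^-$ and $\rho\in\Gamma$. These are the holomorphy condition and the Gauss law of [1].

Integrating first over $y$ and then over $x$ gives
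$$\langle\vartheta_\tau,\vartheta_\sigma\rangle:=\int_{H/\Gamma}\vartheta_\tau\overline{\vartheta_\sigma}=\int_{\mathbb R^r}e^{i\pi x\cdot(\tau-\bar\sigma)x}dx=\det\big(-i(\tau-\bar\sigma)\big)^{-1/2}.\tag{3.5}$$

Every $a\in V$ can be written as $z+v$ with $z$ closed and $v\in V_g^-$. Indeed, for exact $e$ we have $*_ge=(*_ge+ie)-ie$. We define
$$\vartheta_g(a)=e^{i\pi\omega(v,z)}\vartheta_{\tau_g}([z]).$$
By (3.4) this does not depend on the decomposition.

**Theorem 3.1.** *For all real $a$ and $b$,*
$$\Theta(a,b)=\det\big(-i(\tau_g-\bar\tau_h)\big)^{1/2}\,\vartheta_g(a)\,\overline{\vartheta_h(b)}.\tag{3.6}$$

*Proof.* By the first two identities in (2.2), $\Theta(\cdot,b)$ satisfies (3.4) for all $v\in V_g^-$ and all closed $\rho$ with integral periods. By analyticity it also does so for complex exact $\rho$. On closed forms it therefore descends to a multiple of $\vartheta_{\tau_g}$, and on $V$ it is the same multiple of $\vartheta_g$.

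The third identity gives the conjugate statement in $b$. Hence $\Theta=c\,\vartheta_g(a)\overline{\vartheta_h(b)}$ for a constant $c$. Finally,
$$\int_{H/\Gamma}\Theta(a,a)\,da=\sum_\lambda\Omega(\lambda)e^{-\frac\pi2Q(\lambda)}\int_{H/\Gamma}e^{2\pi i\omega(\lambda,a)}da=1,$$
and (3.5) determines $c$. ∎

For $g=h$ this reduces to the splitting in [1, Appendix E].

## 4 Dependence on metric

Theorem 3.1 gives $Z=N(g,h)\,\vartheta_g(a)\overline{\vartheta_h(b)}$, where
$$N(g,h)=\mathcal D\big(g,h;\tfrac12(g+h)\big)\det\big(-i(\tau_g-\bar\tau_h)\big)^{1/2}.\tag{4.1}$$
Each factor in (4.1) couples $g$ to $h$ nonlocally. We will show that these couplings cancel.

A functional of several metrics, and possibly of their variations, is called *local* if it is the integral of a density given in every oriented chart by the same smooth function of finitely many derivatives of its arguments. We write $\simeq$ for equality up to a local functional. Integrating a local one-form along a straight segment of metrics gives a local functional of the endpoints.

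In the next two lemmas $\operatorname{Tr}$ denotes a zeta-regularized trace. By Appendix A, up to $\simeq$ it is cyclic, independent of the regulator, and zero on bundle endomorphisms. The Hodge projections are denoted by $\Pi_{\rm ex}$, $\Pi_{\rm coex}$ and $\Pi_{\rm harm}$.

### 4.1 Decoupling of the reference metric

The first lemma is the usual variational argument for analytic torsion.

**Lemma 4.1.** $\delta_k\log\mathcal D(g,h;k)\simeq0$.

*Proof.* Put $u_j=*_k^{-1}\delta*_k$ on $j$-forms. For $j<2\ell$ we have $\delta P_j=-u_jP_j+d^\dagger u_{j+1}d$, so (A.2) gives
$$\delta\log\det{}'P_j\simeq-\operatorname{Tr}(u_j\Pi_{\rm coex})+\operatorname{Tr}(u_{j+1}\Pi_{\rm ex}).$$
For $j=2\ell$ the last term is absent, because $Q$ does not involve $k$.

Harmonic representatives vary by exact forms, so $\delta\log v_j^2=\operatorname{Tr}(u_j\Pi_{\rm harm})$. In the alternating sum the three projections add up to the identity in each degree. Thus $\delta\log\mathcal D\simeq\frac12\sum_j(-1)^j\operatorname{Tr}u_j\simeq0$. ∎

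**Lemma 4.2.** *For any $h$ and $h'$, $\ \delta_g\log N(g,h)\simeq\delta_g\log N(g,h')$.*

*Proof.* By Lemma 4.1 we may hold $k$ fixed.

Let $L\subset H_{\mathbb C}$ be a complement of $H_g^-$. Then $V$ is the direct sum of $V_g^-$ and the closed forms with class in $L$. Let $\Pi_L$ be the projection onto the first summand. Up to a smoothing operator of finite rank it equals $(1-i*_g)\Pi_{\rm coex}$, with $\Pi_{\rm coex}$ defined by $g$. We use two complements, $L_h=H_h^+$ and $L_0=\{x=0\}$.

*Step 1: the propagator.* We claim that
$$2i\,pG(1-p)=\Pi_{L_h}(1-p).$$
Take $v\in V_h^+$, and put $e=Gv$ and $z=\star e-v$. By (3.2), $z$ is closed. Moreover
$$z-ie=-2i(1-p)e-v,\qquad z+ie=2i\,pe-v.$$
The first form is closed and lies in $V_h^+$, so $[z]\in L_h$. The second equation then says that $\Pi_{L_h}v=2i\,pe$, as claimed.

The kernel of $p$ does not move with $g$, so $\delta p=(1-p)\,\delta p\,p$. Using (A.2), $\delta\star=2i\,\delta p$ and $\Pi_{L_h}p=p$, we obtain
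$$\delta\log\det{}'P\simeq\operatorname{Tr}(\delta\star\,G)\simeq\operatorname{Tr}\big(\delta p\;2i\,pG(1-p)\big)\simeq\operatorname{Tr}(\delta p\,\Pi_{L_h}).$$

*Step 2: the zero modes.* The operator $E=\Pi_{L_h}-\Pi_{L_0}$ is smoothing and vanishes on $V_g^-$. Its range lies in the space of harmonic forms in $V_g^-$, so $\operatorname{Tr}(\delta p\,E)=\operatorname{Tr}(E\,\delta p)$ can be computed on that space.

Let $f_\xi$ be the harmonic form with class $(\xi,-\tau_g\xi)$. Differentiating $pf_\xi=f_\xi$ gives $\delta p\,f_\xi=(1-p)\delta f_\xi$. The form $\delta f_\xi$ is closed, with class $(0,-\delta\tau_g\,\xi)\in L_0$. Since $L_h=\{y=-\bar\tau_hx\}$,
$$E\,\delta p\,f_\xi=\Pi_{L_h}\delta f_\xi=f_{\xi'},\qquad\xi'=(\tau_g-\bar\tau_h)^{-1}\delta\tau_g\,\xi.$$
Hence $\operatorname{Tr}(\delta p\,E)=\delta\log\det(\tau_g-\bar\tau_h)$. This cancels the variation of the second factor in (4.1), leaving
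$$\delta_g\log N(g,h)\simeq-\tfrac12\operatorname{Tr}(\delta p\,\Pi_{L_0}).$$

*Step 3: changing $h$.* The operator $\Pi=\Pi_{L_0}$ does not involve $h$. Let $p'$ be the projection defined by $(g,h')$. Differentiating $pp'=p'$ gives $\delta p\,p'=(1-p)\delta p'$. Since $p'\Pi=\Pi$ and $\Pi p=p$,
$$\operatorname{Tr}(\delta p\,\Pi)=\operatorname{Tr}\big((1-p)\,\delta p'\,\Pi\big)\simeq\operatorname{Tr}\big(\delta p'(\Pi-p)\big)\simeq\operatorname{Tr}(\delta p'\,\Pi).\qquad∎$$

### 4.2 Normalization

Define two real one-forms on the space of metrics:
$$\mathcal A=\operatorname*{f.p.}_{s=0}\operatorname{Tr}\big((\delta*)\,\Pi_{\rm ex}\Delta^{-s}\big),\qquad\mathcal A_H=\operatorname{tr}\big((\operatorname{Im}\tau)^{-1}\delta\operatorname{Re}\tau\big).\tag{4.2}$$
Here $\Delta$ is the Hodge Laplacian of $g$ on $m$-forms, and f.p. is the constant term of the Laurent expansion. Fix a base metric $g_\bullet$ and set
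$$\mathcal N_g=\det(2\operatorname{Im}\tau_g)^{1/4}\;\mathcal D(g,g;g)^{1/2}\,\exp\Big[-\frac i4\int_{g_\bullet}^g(\mathcal A+\mathcal A_H)\Big],\tag{4.3}$$
where the integral is along the straight segment.

**Theorem 4.1.** *There is a local functional $\Lambda(g,h,g_\bullet)$, vanishing for $g=h$, such that (1.3) holds for all metrics $g,h$ and all real $a,b$.*

*Proof.* Let $\gamma$ be the one-form $\delta_g\log N(g,h)|_{h=g}$. Since $\log N(h,g)=\overline{\log N(g,h)}$, we have $2\operatorname{Re}\gamma=\delta\log N(g,g)$.

The variation of $k$ does not contribute to $\operatorname{Im}\gamma$, because $\mathcal D(g,g;k)>0$. Differentiating (1.2) with respect to $g$ at $g=h$, and using $*\,\delta*=-\delta*\,*$, gives
$$*^{-1}\delta\star=\tfrac12*^{-1}\delta*+\tfrac i2\,\delta*.$$
At $g=h=k$, equation (A.2) becomes the exact identity
$$\delta\log\det{}'P=\operatorname*{f.p.}_{s=0}\operatorname{Tr}\big(*^{-1}\delta\star\;\Pi_{\rm ex}\Delta^{-s}\big).$$
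Its imaginary part is $\frac12\mathcal A$. Including the second factor of (4.1), we find
$$\operatorname{Im}\gamma=-\tfrac14(\mathcal A+\mathcal A_H).\tag{4.4}$$
Thus (4.3) says that $\log\mathcal N_g=\frac12\log N(g_\bullet,g_\bullet)+\int_{g_\bullet}^g\gamma$.

Lemma 4.2 gives $\delta_g\log N(g,h)\simeq\gamma$. Integrating along segments,
$$\log N(g,h)\simeq\log N(g_\bullet,h)+\int_{g_\bullet}^g\gamma,\qquad\log N(h,g_\bullet)\simeq\log N(g_\bullet,g_\bullet)+\int_{g_\bullet}^h\gamma.$$
Substituting the conjugate of the second relation into the first shows that
$$\Lambda=\log N(g,h)-\log\mathcal N_g-\overline{\log\mathcal N_h}$$
is local. It vanishes for $g=h$ by (4.3). ∎

**Remark 4.1.** Fix $h=g_\bullet$ and any $b$ with $\vartheta_h(b)\neq0$. Then $\mathcal Z(g,a)$ is a constant times the path integral of the local action $S+\Lambda$. The same substitution shows that (1.3) determines $\mathcal Z$ up to a constant and a local counterterm. The diagonal $g=h$ alone would determine only $|\mathcal N_g|$.

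**Remark 4.2.** Up to the constant $2^{r/2}$, $|\mathcal N_g|^2$ is the expression obtained in [1, §6.3] by normalizing the Chern–Simons wavefunction. It was related to Cheeger's half-torsion in [5].

## 5 Dependence on diffeomorphisms

Let $\phi$ be an orientation preserving diffeomorphism, and suppose that $A=\phi^*|_H$ preserves $\Omega$. Let $g_t$, $0\le t\le1$, be a smooth path from $g$ to $\phi^*g$, stationary near its ends. Form the mapping torus
$$Y=([0,1]\times X)\big/\big((1,x)\sim(0,\phi(x))\big),$$
with orientation $dt\wedge\mathrm{vol}_X$ and metric $\epsilon^{-2}dt^2+g_t$.

For a self-adjoint operator, $\eta$ denotes the value at $s=0$ of $\sum\operatorname{sgn}(\mu)|\mu|^{-s}$, summed over its nonzero eigenvalues. Let $\eta_0$ be the limit as $\epsilon\to0$ of $\eta(*_Yd)$ on coexact $m$-forms.

### 5.1 Gauss sum

Put $K=\ker(1-A)$. Its $\omega$-orthogonal complement is $(1-A)H$. Consider the finite group
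$$T=\big(\Gamma\cap(1-A)H\big)\big/(1-A)\Gamma.$$
For $\lambda=(1-A)c\in\Gamma$ define
$$q(\lambda)=\Omega(\lambda)e^{i\pi\omega(\lambda,c)},\qquad\mathcal G=|T|^{-1/2}\sum_{\lambda\in T}q(\lambda).\tag{5.1}$$

**Lemma 5.1.** *The function $q$ is well defined on $T$, and $|\mathcal G|=1$.*

*Proof.* The choice of $c$ is immaterial because $\omega(\lambda,K)=0$. For $\lambda'=(1-A)c'$ one has $\omega(\lambda,\lambda')=\omega(\lambda,c')-\omega(\lambda',c)$. Hence
$$q(\lambda+\lambda')=q(\lambda)q(\lambda')e^{2\pi i\omega(\lambda,c')}.\tag{5.2}$$
If $c'\in\Gamma$, invariance of $\Omega$ gives $\Omega(c'-Ac')=(-1)^{\omega(c',Ac')}$, and so $q(\lambda')=1$. Thus $q$ descends to $T$.

The sublattice $\Gamma\cap(1-A)H$ is primitive and $\Gamma$ is unimodular. So if $\omega(\lambda,c')$ is an integer for all $\lambda$ in this sublattice, then $c'\in\Gamma+K$, and $\lambda'=0$ in $T$. The pairing in (5.2) is therefore nondegenerate, and orthogonality of characters gives $|\sum q|^2=|T|$. ∎

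When $H^m(X;\mathbb Z)$ is torsion free, the Wang sequence identifies $T$ with the torsion subgroup of $H^{m+1}(Y;\mathbb Z)$. Then $q$ refines the linking pairing, and $\mathcal G$ is the exponentiated Arf invariant of the mapping torus, as in [20, 7].

### 5.2 Global anomaly

Write $\hat\vartheta_g=\det(2\operatorname{Im}\tau_g)^{1/4}\vartheta_g$, which has unit norm.

**Theorem 5.1.** *For every path $g_t$ as above,*
$$\exp\Big[-\frac i4\int_{g_t}(\mathcal A+\mathcal A_H)\Big]\,\hat\vartheta_{\phi^*g}(\phi^*a)=e^{i\pi\eta_0/4}\,\mathcal G\;\hat\vartheta_g(a).\tag{5.3}$$
*In particular, (1.4) holds with $\eta_0$ computed along the two segments $g\to g_\bullet\to\phi^*g$.*

**Remark 5.1.** As an integral kernel on $H/\Gamma$, the path integral $Z$ sends $\hat\vartheta_h$ to a positive multiple of $N(g,h)\hat\vartheta_g$. For nearby metrics it thus defines a diffeomorphism invariant unitary connection on the line of Chern–Simons states. By (4.4), formula (5.3) computes its holonomy. Up to orientation conventions, the answer is the fourth root proposed in [7], and for $H=0$ the one proposed in [9].

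*Proof.* Let $B=*_t\partial_t$ act on paths $v(t)\in H$ with $v(1)=Av(0)$. On the space of all forms on $X$ put
$$D=d+d^\dagger,\qquad u=*^{-1}\dot*,\qquad\nabla=\partial_t+\tfrac12u.$$
Let $\mathcal J$ be the multiple of the signature grading that equals $*$ in degree $m$. It anticommutes with $D$.

We use the adiabatic limit theorem for the signature operator ([17, 18] and [19, Theorem 0.3]). It is an equality of real numbers, which is what permits division by four. It expresses $\eta_0$ as the sum of three terms:

- the eta invariant of the circle with coefficients in the flat bundle $H^*(X;\mathbb R)$;
- the integral of the eta form of the fibrewise signature operator;
- a signature built from the differentials $d_2,d_3,\dots$ of the Leray spectral sequence.

Over a circle the last term vanishes, and only degree $m$ contributes to the first. With our orientation, for which $*_Y(dt\wedge v)=*v$ at $\epsilon=1$, the theorem reads
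$$\eta_0=\eta(B)+\frac1{2\pi}\int_0^1\operatorname*{f.p.}_{s=0}\operatorname{Tr}\big(\mathcal JD^{-1}[\nabla,D]\,\Delta^{-s}\big)\,dt.\tag{5.4}$$
Here $\Delta=D^2$, and $D^{-1}$ is zero on harmonic forms.

Put $D'=d-d^\dagger$. Since $\partial_td^\dagger=[d^\dagger,u]$, we have $[\nabla,D]=\frac12[u,D']$. The operator $D'$ commutes with $\mathcal J$ and $\Delta$ and anticommutes with $D$. Also $D'D^{-1}=\Pi_{\rm ex}-\Pi_{\rm coex}$. The trace in (5.4) therefore equals
$$\operatorname{Tr}\big(u\,\mathcal J\,(\Pi_{\rm ex}-\Pi_{\rm coex})\Delta^{-s}\big).$$
Only degree $m$ contributes, and there $u\mathcal J=-\dot*$. Conjugation by $*$ exchanges the two projections and changes the sign of $\dot*$. Hence the finite part is $-2\mathcal A(\dot g)$, and
$$\eta_0=\eta(B)-\frac1\pi\int_{g_t}\mathcal A.\tag{5.5}$$

The function $a\mapsto\hat\vartheta_{\phi^*g}(\phi^*a)$ satisfies (3.4) for the metric $g$ and has unit norm. So it is a phase times $\hat\vartheta_g(a)$. By Theorem B.1 this phase is
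$$e^{\frac i4\int\mathcal A_H}\,e^{i\pi\eta(B)/4}\,\mathcal G.$$
Together with (5.5) this proves (5.3). Equation (1.4) follows from (4.3), because $\mathcal D(g,g;g)$ is diffeomorphism invariant. ∎

### 5.3 Examples

**Local anomaly.** For $\phi=\mathrm{id}$ and a closed loop of metrics, $\mathcal G=1$. The signature theorem [23] on the product of a disc with $X$ turns the holonomy into $\exp(\pm\frac{2\pi i}8\int L)$, where $L$ is the Hirzebruch form and the sign depends on the orientation. This is the anomaly of a single self-dual field [25].

**Flat tori.** For constant metrics on $T^{4\ell+2}$, all symbols in section 4 are homogeneous and independent of position. Every local term then vanishes, so $\Lambda=0$.

On $T^2$, $N$ is holomorphic in $\tau_g$ and antiholomorphic in $\tau_h$. Kronecker's limit formula gives $N(g,g)=\sqrt2\,|\eta_D(\tau)|^{-2}$, where $\eta_D$ is the Dedekind function. Hence $\mathcal N_g=2^{1/4}/\eta_D(\tau)$ up to a constant phase.

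The twist $\tau\mapsto\tau+1$ preserves the QRIFs with $\varepsilon_1=\frac12$, and it multiplies $\mathcal Z$ by $e^{i\pi/4-i\pi/12}=e^{i\pi/6}$. Here $T=0$, and (1.4) agrees with the known value $|\eta_0|=\frac23$ for the Heisenberg nilmanifold [21].

**Spheres.** On $S^6$ and $S^{10}$, Lemma 2.1 excludes a real Lagrangian subbundle. The action (1.1) still applies, and (1.4) holds with $\mathcal G=1$ for every orientation preserving diffeomorphism, including the exotic ones.

## A Regularized traces

Let $\Delta$ be a Hodge Laplacian or one of the $\Delta_j$, made invertible by adding $\Pi_{\rm harm}$. For a classical pseudodifferential operator $C$ put $\operatorname{Tr}^\Delta C=\operatorname{f.p.}_{s=0}\operatorname{Tr}(C\Delta^{-s})$. We use the following standard facts [24].

1. If $C$ is smoothing, $\operatorname{Tr}^\Delta C$ is the ordinary trace.
2. If $C$ is a bundle endomorphism, $\operatorname{Tr}^\Delta C$ is the integral of a local heat kernel coefficient.
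3. If $C_1:E\to F$ and $C_2:F\to E$ are classical operators between sections of two bundles, then
$$\operatorname{Tr}^{\Delta_F}(C_1C_2)-\operatorname{Tr}^{\Delta_E}(C_2C_1)=\tfrac12\operatorname{res}\big(C_2\,[C_1\log\Delta_E-(\log\Delta_F)C_1]\big).\tag{A.1}$$

The Wodzicki residue $\operatorname{res}$ is the integral of a density determined by the symbol component of degree $-\dim X$. Modulo smoothing operators, all our operators are built from $d$, pointwise algebraic functions of the metrics and their variations, and parametrices of elliptic differential operators. Each symbol component thus depends on finitely many derivatives of these data. So (A.1) is local in the sense of section 4.

We also need
$$\delta\log\det{}'P_j=\operatorname{Tr}^{\Delta_j}(\delta P_j\,P_j^{-1}).\tag{A.2}$$
The kernel of the elliptic operator $\Delta_j$ has constant dimension, so $\delta\zeta_{\Delta_j}=-s\operatorname{Tr}(\delta\Delta_j\,\Delta_j^{-1-s})$, with zero modes omitted. In $\delta\Delta_j=\delta P_j+d\,\delta d^\dagger$ the first term vanishes on closed forms. By cyclicity, the second contributes $-s\operatorname{Tr}(\delta P_{j-1}P_{j-1}^{-1-s})$. Induction on $j$ gives $\delta\zeta_{P_j}=-s\operatorname{Tr}(\delta P_jP_j^{-1-s})$, and (A.2) follows.

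## B Holonomy of the theta function

This appendix is finite dimensional. Evaluating a trace on theta functions as a Gauss sum is a familiar device [22], and the operator $B$ is studied in [21]. We need the exact phase, including when $A$ has eigenvalue one.

Let $*_t$ be a smooth family of complex structures on $H$, compatible with $\omega$, with $\omega(v,*_tv)>0$ and $*_{t+1}=A*_tA^{-1}$. Let $\tau_t$ be its period matrices and $B=*_t\partial_t$ as above. For nonzero complex numbers, $z\sim z'$ means that $z/z'>0$.

**Theorem B.1.** *Let $A\in Sp(\Gamma)$ preserve $\Omega$, and define $c_A$ by $\vartheta_{\tau_1}(Aa)=c_A\vartheta_{\tau_0}(a)$. Then*
$$c_A\,e^{-\frac i4\int_0^1\mathcal A_H}\sim e^{i\pi\eta(B)/4}\,\mathcal G.$$

*Proof.* Let $p$, $Q$ and $\Theta$ be defined on $H$ by the pair $(*_g,*_h)=(*_1,*_0)$.

*Step 1: the trace.* By (3.5) and (3.6),
$$c_A\sim\langle\vartheta_{\tau_1},\vartheta_{\tau_0}\rangle\int_{H/\Gamma}\Theta(Aa,a)\,da.$$
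The integrand is $\sum_\lambda f_\lambda(a)$, where
$$f_\lambda(a)=\Omega(\lambda)\exp\big[-\tfrac\pi2Q(\lambda+(A-1)a)+i\pi\omega(\lambda,(A+1)a)+i\pi\omega(Aa,a)\big].$$
Translation by $w\in K$ multiplies $f_\lambda$ by $e^{2\pi i\omega(\lambda,w)}$. Averaging over the torus $K/(K\cap\Gamma)$ therefore leaves only the terms with $\lambda=(1-A)c$. For these, the identity
$$\omega\big((A-1)a,(A+1)a'\big)=\omega(Aa,a')+\omega(Aa',a)\tag{B.1}$$
gives $f_\lambda(a)=q(\lambda)f_0(a-c)$.

Summing over a coset of $(1-A)\Gamma$ unfolds the integral to $H/(K\cap\Gamma)$. We obtain
$$c_Ae^{-\frac i4\int\mathcal A_H}\sim\nu\,I\,\mathcal G,\qquad I=\int_{H/K}f_0,\qquad\nu=\det\big(-i(\tau_1-\bar\tau_0)\big)^{-1/2}e^{-\frac i4\int\mathcal A_H}.$$
Here $f_0=e^{-\pi M}$ with $M(a)=\frac12Q((A-1)a)-i\omega(Aa,a)$. The real part of $M$ is positive definite on $H/K$.

Let $\Psi$ be the phase of $\nu Ie^{-i\pi\eta(B)/4}$. It is defined for every pair $(A,*_t)$ with $A$ in the *real* symplectic group. It remains to show that $\Psi=1$.

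*Step 2: $\Psi^4=1$ when $K=0$.* Let $U_t$ solve $\dot UU^{-1}=\frac12*\dot*$ with $U_0=1$. It is symplectic and satisfies $*_t=U_t*_0U_t^{-1}$. Hence $W=U_1^{-1}A$ commutes with $*_0$. Let $\det_-W$ be its determinant on $H_0^-$.

Conjugation by $U_t$ turns $B$ into $*_0\partial_t+*_0U^{-1}\dot U$, with boundary condition $v(1)=Wv(0)$. The potential is symmetric and anticommutes with $*_0$, so it is traceless. For such operators on a circle, a change $\delta\mathsf V$ of the potential changes $\eta+\dim\ker$ by $-\frac1\pi\int\operatorname{tr}\delta\mathsf V$ modulo 2 [23]. So we may drop the potential.

An eigenvalue $e^{i\theta}$ of $W$ on $H_0^-$ then gives the spectrum $-\theta+2\pi\mathbb Z$, which contributes $-e^{i\theta}$ to $e^{i\pi(\eta+\dim\ker)}$. The spectrum on $H_0^+$ is the same. Thus, for every $K$,
$$e^{i\pi(\eta(B)+\dim K)}=(\det{}_-W)^2.\tag{B.2}$$

By (B.1) and $\star=i(2p-1)$, the bilinear form of $M$ is
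$$-i\,\omega\big((A-1)a,\,[(1-p)A+p]\,a'\big).$$
Write $A$ in blocks $A_{ij}$ with respect to $H_0^-\oplus H_0^+$. Since $p$ projects onto $AH_0^-$ along $H_0^+$,
$$(1-p)A+p=\begin{pmatrix}1&0\\A_{21}A_{11}^{-1}&A_{22}-A_{21}A_{11}^{-1}A_{12}\end{pmatrix}.$$
Its determinant is $1/\det A_{11}$. For $K=0$ we get $I^{-2}=\det M=\pm\det(A-1)/\det A_{11}$, and so $I^4\sim(\det A_{11})^2$.

Let $F_t\in\det H_t^-$ be the wedge product of the vectors $(e_j,-\tau_te_j)$. The map $\dot UU^{-1}$ sends $H_t^-$ to $H_t^+$, while the component of $\dot F_t$ along $F_t$ is $\operatorname{tr}((\tau-\bar\tau)^{-1}\dot\tau)$. It follows that
$$AF_0=j\,F_1,\qquad j\sim\det{}_-W\;e^{\frac i2\int\mathcal A_H}.\tag{B.3}$$
Projection onto $H_0^-$ along $H_0^+$ sends $F_1$ to $\det\big((\tau_0-\bar\tau_0)^{-1}(\tau_1-\bar\tau_0)\big)F_0$. Hence $\det A_{11}\sim\nu^{-2}\det_-W$. Comparison with (B.2) gives $\Psi^4=1$.

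*Step 3: crossing $K\ne0$.* For real $s$ let $\Phi_s(t)$ solve $\dot\Phi_s=-s*_t\Phi_s$ with $\Phi_s(0)=1$. The formulas
$$A_s=\Phi_s(1)^{-1}A,\qquad*^s_t=\Phi_s^{-1}*_t\Phi_s$$
define a flow on pairs, under which $B$ becomes conjugate to $B-s$. So $\ker(1-A_s)=0$ except for a discrete set of $s$. As $s\to0^\pm$, the eta invariant tends to $\eta(B)\mp\dim K$.

We have $A_s=\big(1+s\int_0^1*_t\,dt\big)A+O(s^2)$. For a splitting $H=H'\oplus K$ it follows that
$$M_s=\begin{pmatrix}M|_{H'}+O(s)&O(s)\\O(s)&is\,\beta+O(s^2)\end{pmatrix},\qquad\beta(w)=\int_0^1\omega(w,*_tw)\,dt>0.$$
Integrating over $H'$ gives a factor whose phase tends to that of $I$. What remains is a convergent Gaussian integral over $K$ with quadratic form $is\beta+O(s^2)$. Its phase tends to $e^{\mp i\pi\dim K/4}$.

The two jumps cancel, so $\Psi$ is continuous along the flow. By Step 2 it is constant along the flow.

*Step 4: deformation.* The real symplectic group is connected, and the space of compatible complex structures is contractible. So any pair can be joined by a smooth path to the pair with $A=1$ and constant $*_t$.

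Near any point of this path, the flow for one fixed time $s$ moves the path into the region $K=0$. There $\Psi$ is continuous and $\Psi^4=1$. Hence $\Psi$ is constant along the path. At the endpoint $I=1$, $\nu>0$ and $\eta(B)=0$, so $\Psi=1$. ∎

The number $j$ in (B.3) is the usual factor of automorphy of weight one. The theta multiplier $\kappa(A)$ is defined, up to sign, by $c_A=\kappa(A)\,j^{1/2}$. It has modulus one.

**Corollary B.1.** $\kappa(A)^4=(-1)^{\dim\ker(1-A)}\,\mathcal G^4$.

*Proof.* Take the fourth power in Theorem B.1 and use (B.2) and (B.3). ∎

This is the relation between the theta character, the zero modes and the Arf invariant stated without a complete proof in [7, 8].
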